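\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}

\title{Paths with equal-degree endpoints: all even lengths and all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by a question of Erd\H{o}s and Hajnal, Chen and Ma introduced the largest number $p_k(n)$ of edges in an $n$-vertex graph in which no path of length $k$ has endpoints of equal degree.
For fixed even $k\ge4$ and large even $n$, Chen, Liu and Zeng showed that the half graph is the only extremal graph.
In this paper, we determine $p_k(n)$ and the unique extremal graph for every large $n$, odd or even, and every even $k$ with $4\le k\le(n+2)/4$.
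For odd $n$, the extremal graph is a half graph with one extra leaf.
The range of $k$ is sharp up to an additive constant.
We also determine $p_k(n)$ asymptotically for all even $k\ge4$.
\end{abstract}

\section{Introduction}

Our subject goes back to a question from 1991.

\begin{problem}[Erd\H{o}s and Hajnal~\cite{E}]
Must a graph with $2r+1$ vertices and $r^2+r+1$ edges have a path of length three whose endpoints have the same degree?
\end{problem}

The answer is yes, by work of Chen and Ma~\cite{CM} for $r\ge600$ and of Liu and Zeng~\cite{LZ3} for $r\ge2$.
Call a graph \emph{$k$-path irregular} if the endpoints of each path of length $k$ have different degrees. The term comes from~\cite{ABCEO}, where connectedness is also required.
Chen and Ma proposed the study of $p_k(n)$, the maximum number of edges in a $k$-path irregular graph on $n$ vertices.
They conjectured that $p_k(2r+1)=r^2+r$ for fixed odd $k\ge3$ and large $r$. This was proved by Liu and Zeng~\cite{LZ5} for $k=5$ and by Zhao, Wang and Lu~\cite{ZWL} for $k\ge7$.

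Even lengths behave differently.
The \emph{half graph} $H_r$ has vertices $u_1,\dots,u_r,v_1,\dots,v_r$ and edges $u_iv_j$ for $i\le j$. It is $k$-path irregular for every even $k$.
The following theorem answered questions of Chen and Ma~\cite{CM} and of Attwa et al.~\cite{AABPT}.

\begin{theorem}[Chen, Liu and Zeng~\cite{CLZ}]\label{thm:CLZ}
Fix an even integer $k\ge4$. For sufficiently large $r$, the only $k$-path irregular graph with $2r$ vertices and at least $\binom{r+1}2$ edges is $H_r$.
\end{theorem}

For odd order, this gives only $\binom{r+1}2\le p_k(2r+1)\le\binom{r+2}2$, and it gives nothing when $k$ grows with the order.
The parity of the order matters already for $k=2$. There, Majcher and Michael~\cite{MM} showed that the maximum over connected graphs of odd order $n$ is $(n^2-1)/8+\lfloor(n+1)/10\rfloor$.

In this paper, we settle the odd order case and allow $k$ to be linear in $n$.
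Let $H_r^+$ be obtained from $H_r$ by attaching a new leaf to a vertex of degree $r$.
This graph is bipartite, and the only two vertices of equal degree in the same class are leaves with a common neighbor. So it is $k$-path irregular for every even $k\ge4$.
Put $H(2r)=H_r$ and $H(2r+1)=H_r^+$, and let
\[
h(n)=e(H(n))=\begin{cases} n(n+2)/8 & \text{if $n$ is even},\\ (n^2+7)/8 & \text{if $n$ is odd}.\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property.
Let $n\ge n_0$, let $k\ge4$ be even, and let $G$ be a $k$-path irregular graph on $n$ vertices.
If $e(G)\ge h(n)$ and $e(G)>k(n-1)/2$, then $G\cong H(n)$.
\end{theorem}

Since $h(n)>k(n-1)/2$ whenever $n\ge4k-2$, we obtain the following.

\begin{corollary}\label{cor}
Let $n\ge n_0$ and let $k$ be even with $4\le k\le(n+2)/4$. Then $p_k(n)=h(n)$, and $H(n)$ is the unique extremal graph.
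In particular, $p_k(2r+1)=\binom{r+1}2+1$ for every fixed even $k\ge4$ and all large $r$.
\end{corollary}

The corollary fails for $k\ge(n+9)/4$.
Indeed, choose distinct positive integers $s_1,\dots,s_4\le k-1$ with sum $n-1$, and take four cliques $K_{s_i+1}$ sharing one vertex.
Vertices of equal degree lie in the same block, so the graph is $k$-path irregular. It has at least $(n^2+2n+17)/8>h(n)$ edges.

For longer paths we have an asymptotic answer. Write $P_{k+1}$ for the path of length $k$.

\begin{theorem}\label{thm:asym}
As $n\to\infty$, uniformly over all even $k\ge4$,
\[
p_k(n)=\max\{n^2/8,\ \ex(n,P_{k+1})\}+o(n^2).
\]
\end{theorem}

Here $\ex(n,P_{k+1})=q\binom k2+\binom s2$ for $n=qk+s$ and $0\le s<k$, by~\cite{FS}.

\section{Preliminaries}\label{sec:pre}

Our starting point is the argument of Zhao, Wang and Lu~\cite[Section 4]{ZWL}. They show that the vertices of a core have distinct degrees, that the edges outside the core are limited by its sparse complement, and that the degree sum is then too small.
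We replace their core by those components of a reduced graph that carry long paths, in the spirit of \L uczak~\cite{L}.
The count over two disjoint neighborhoods in Claim~\ref{cl:sum} is modeled on the case $k=2$ in~\cite{CM}.
Private neighbors of high-degree vertices were used in~\cite{AABPT,CLZ}, and Claim~\ref{cl:pigeon} develops a pigeonhole argument of~\cite{CLZ}. Theorem~\ref{thm:CLZ} itself is not used.

If Theorem~\ref{thm:main} or Theorem~\ref{thm:asym} fails, there is a sequence of counterexamples with $n\to\infty$.
So throughout, $G$ runs over a sequence of $k$-path irregular graphs on $n$ vertices, where $k=k(n)\ge4$ is even. We may assume $k<n$, since both theorems are trivial otherwise.
We pass to subsequences freely, so that $k/n\to\kappa$ and the other ratios below converge. All statements are for large $n$.

Degrees are taken in $G$ unless we say otherwise. For $T\subseteq V(G)$, let $d(T)$ be the set of degrees occurring in $T$.
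Let $N(T)$ and $D(T)$ be the sets of vertices with at least one and at least two neighbors in $T$, respectively. Both may meet $T$.
For $t\in T$, let $\Pi_T(t)$ be the set of vertices whose only neighbor in $T$ is $t$, and put $T^*=\{t\in T:\Pi_T(t)\ne\emptyset\}$.
By double counting,
\begin{equation}\label{eq:D}
|D(T)|\ge x-n/s\quad\text{if $T$ contains $s$ vertices of degree at least $x$.}
\end{equation}

Call $T$ \emph{linked} if, for all distinct $x,y\in T$, every positive $j\in\{k-4,k-2,k\}$ and every set $F$ of at most four other vertices, $G-F$ has an $x$--$y$ path of length $j$.

\begin{claim}\label{cl:linked}
If $T$ is linked, then its vertices have distinct degrees, and any two vertices of $N(T)\setminus T$ with equal degree lie in the same set $\Pi_T(t)$.
\end{claim}

\begin{proof}
The first statement is immediate. If $x,y\in N(T)\setminus T$ are distinct and lie in no common $\Pi_T(t)$, then $xt,yt'\in E(G)$ for some distinct $t,t'\in T$.
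A $t$--$t'$ path of length $k-2$ avoiding $x,y$ shows that $d(x)\ne d(y)$.
\end{proof}

\begin{claim}\label{cl:pigeon}
Let $\tau\ge1$ be an integer, and let $T$ be a linked set of vertices of degree at least $\tau$ with $|D(T)|\ge\tau+2$.
Then $Z=\{z\in N(T)\setminus T:d(z)\ge\tau\}$ is nonempty.
If $Z=\{z\}$, then for every $1\le j<\tau$ there are a vertex $x$ of degree $j$ and distinct $t,t'\in T$ with $xt,zt'\in E(G)$.
\end{claim}

\begin{proof}
Assume $|Z|\le1$ and put $a=|D(T)|$.
Let $S$ consist of $D(T)$ and one vertex from each nonempty $\Pi_T(t)$, chosen so that $Z\subseteq S$. Then $|S|=a+|T^*|$.
A vertex of $S\setminus Z$ lies in $T$ exactly when its degree is at least $\tau$. So the degrees in $S\setminus Z$ are distinct by Claim~\ref{cl:linked}, and they are positive.
As $|D(T)\setminus Z|\ge\tau+1$, it follows that $|D(T)\cap T|\ge2$.

Let $x\in S\setminus Z$ have degree at least $a$, so that $x\in T$.
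If $x\notin T^*$, then $N(x)\subseteq D(T)$, and hence $N(x)=D(T)$. But then $x$ has two neighbors in $T$, so $x\in D(T)=N(x)$, which is absurd.
Thus $x\in T^*$, and $|S\setminus Z|\le a-1+|T^*|$.
This forces $Z=\{z\}$, and it forces every $j\in[1,a-1]$ to be the degree of some $x\in S\setminus Z$.
Being distinct members of $S$, the vertices $x$ and $z$ have distinct neighbors in $T$.
\end{proof}

We use the degree form of Szemer\'edi's regularity lemma.

\begin{theorem}[see \cite{KS}]
For every $\eps>0$ there is $M_0$ such that, for every $\eta\in[0,1]$, every $n$-vertex graph $G$ has a vertex partition $V_0,V_1,\dots,V_M$ with $M\le M_0$ and a spanning subgraph $G'$ with the following properties.
We have $|V_0|\le\eps n$ and $|V_1|=\dots=|V_M|=m\le\lceil\eps n\rceil$. Every vertex $v$ has $d_{G'}(v)>d_G(v)-(\eta+\eps)n$. In $G'$, the sets $V_1,\dots,V_M$ are independent, and each pair of them is $\eps$-regular with density $\rho_{ij}$ equal to $0$ or greater than $\eta$.
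\end{theorem}

Apply it with $\eps=\eta^4$, where $\eta\to0$ so slowly that $M$ and $1/\eta$ are at most $\log n$.
Let $R$ be the graph on $\{1,\dots,M\}$ whose edges are the pairs with $\rho_{ij}>0$, and put $w_i=m\sum_j\rho_{ij}$.
For $I\subseteq V(R)$, let $V_I=\bigcup_{i\in I}V_i$, and let $\Gamma(I)$ be the set of vertices of $R$ with a neighbor in $I$.

Call $v\in V_i$ \emph{typical} if $|d(v)-w_i|\le2\eta n$.
For each $j$, all but $2\eps m$ vertices of $V_i$ have $(\rho_{ij}\pm\eps)m$ neighbors in $V_j$ in $G'$. So all but $2\eta^2m$ vertices of $V_i$ violate this for at most $\eta^2M$ indices $j$, and those vertices are typical.

A component of $R$ is \emph{rich} if it has a walk of length $k$ visiting each vertex at most $(1-\eta)m$ times, and \emph{poor} otherwise. We use the same words for its clusters and for the vertices of $G$ in them.

\begin{claim}\label{cl:connect}
Let $i,i'$ be rich and joined in $R$ by a walk of length $0$ or $2$. Let $x\ne y$ have at least $4\eta^2m$ neighbors in $V_i$ and $V_{i'}$, respectively.
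Then for every even $j$ with $4\le j\le k$ and every set $F$ of at most six other vertices, $G-F$ has an $x$--$y$ path of length $j$.
\end{claim}

\begin{proof}
Put $\ell=j-2$. We first find an $i$--$i'$ walk $i_0\dots i_\ell$ in $R$ visiting each vertex at most $(1-\eta/2)m$ times.
If $\ell\le6M$, start with the given walk.
Otherwise, let $W$ be the first $\ell-6M$ steps of a walk witnessing richness.
Go from $i$ to the start of $W$ along a path, traverse $W$, and return to its start by a shortest walk of the same parity as $W$; the latter has length less than $2M$. Then retrace the path to $i$ and follow the given walk.
In both cases we have an even walk of length between $\ell-6M$ and $\ell$. Extend it to length $\ell$ by moving back and forth along an edge.
No vertex is visited more than $(1-\eta)m+6M+1$ times, as required.

Reserve a set $U_\ell$ of $\lceil\eta^2m\rceil$ neighbors of $y$ in $V_{i'}\setminus(F\cup\{x\})$. We choose $x_a\in V_{i_a}$ for $a=0,\dots,\ell$ in turn.
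The candidates for $x_0$ are the neighbors of $x$ in $V_i\setminus(U_\ell\cup F\cup\{y\})$, and there are more than $\eps m$ of them.
Suppose that $a<\ell$ and $x_a$ has more than $\eps m$ candidates.
If $a+1<\ell$, let $U_{a+1}$ be the set of unused vertices of $V_{i_{a+1}}\setminus(U_\ell\cup F\cup\{x,y\})$. In every case $|U_{a+1}|\ge\eta^2m$.
By regularity, some candidate has at least $(\eta-\eps)\eta^2m>\eps m$ neighbors in $U_{a+1}$. Take it as $x_a$, and take these neighbors as the candidates for $x_{a+1}$.
Any final candidate $x_\ell$ completes the path $xx_0\dots x_\ell y$.
\end{proof}

\begin{claim}\label{cl:distinct}
Let $I$ be a set of rich clusters, any two of which have a common neighbor in $R$. Then all but $o(n)$ vertices of $V_{\Gamma(I)}$ have pairwise distinct degrees.
\end{claim}

\begin{proof}
For each $c\in\Gamma(I)$, fix a neighbor $i\in I$ and discard the at most $\eps m$ vertices of $V_c$ with fewer than $4\eta^2m$ neighbors in $V_i$. Apply Claim~\ref{cl:connect} with $j=k$.
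\end{proof}

Let $i$ be a rich cluster with $w_i$ maximum, and put $X=\Gamma(\{i\})$ and $Y=\Gamma(X)$.
Let $i'$ be a rich cluster outside $Y$ with $w_{i'}$ maximum, and put $X'=\Gamma(\{i'\})$. Note that $X\cap X'=\emptyset$. Define
\[
\alpha=\lim\frac{w_i}{n},\qquad \beta=\lim\frac{w_{i'}}{n},\qquad \sigma=\lim\frac{\text{number of rich vertices}}{n}.
\]
If $i$ or $i'$ does not exist, the corresponding limit is $0$ and the corresponding sets are empty.
Clearly $\beta\le\alpha$ and $\alpha+\beta\le\sigma\le1$.

In Section~\ref{sec:asym} we prove Theorem~\ref{thm:asym} and show that the hypotheses of Theorem~\ref{thm:main} force $\beta=1/2$ or $\beta=0$. Sections~\ref{sec:half} and~\ref{sec:zero} treat these two cases.

\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

\begin{claim}\label{cl:alpha}
$\alpha\le1/2$.
\end{claim}

\begin{proof}
Suppose $\alpha=1/2+3\delta$ with $\delta>0$. Let $T$ be the set of all vertices of degree at least $\tau=\lceil(1/2+\delta)n\rceil$.
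As $|V_X|\ge w_i>n/2$, each vertex of $T$ has at least $\delta n$ neighbors in $V_X$, and so at least $\delta m$ in some cluster of $X$.
Also, any two vertices of $T$ have at least $2\delta n$ common neighbors. Hence $T$ is linked, by Claim~\ref{cl:connect}.
The typical vertices of $V_i$ have degree at least $(1/2+2\delta)n$, so $|D(T)|\ge\tau+2$ by \eqref{eq:D}. This contradicts Claim~\ref{cl:pigeon}.
\end{proof}

\begin{claim}\label{cl:sum}
We have $|V_X|=\alpha n+o(n)$ and $|V_{X'}|=\beta n+o(n)$. The degree sum of the rich vertices is at most $(f+o(1))n^2$, where
\[
f=\frac{\alpha^2}2+\frac{\beta^2}2+(\sigma-\alpha-\beta)\beta .
\]
\end{claim}

\begin{proof}
Typical rich vertices have degree at most $\alpha n+o(n)$. So each set $V_{\Gamma(I)}$ in Claim~\ref{cl:distinct} has size at most $\alpha n+o(n)$ and degree sum at most $\alpha^2n^2/2+o(n^2)$.
This applies to $V_X$ and $V_Y$. Since $|V_X|\ge w_i$, we get $|V_X|=\alpha n+o(n)$.

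We show that all but $o(n)$ rich vertices outside $V_X$ have degree at most $\beta n+o(n)$. This is clear if $\beta=\alpha$, so let $\beta<\alpha$.
There are $\alpha n-o(n)$ typical vertices of distinct degrees in $V_X$, so some $c\in X$ has $w_c\ge\alpha n-o(n)$.
By the choice of $i'$, we have $c\in Y$. That is, $c$ and $i$ have a common neighbor, and therefore $|V_{X\cup\Gamma(\{c\})}|\le\alpha n+o(n)$.
On the other hand, $\Gamma(\{c\})\subseteq Y$ and $|V_{\Gamma(\{c\})}|\ge\alpha n-o(n)$.
Hence $V_{\Gamma(\{c\})}$ differs from each of $V_X$ and $V_Y$ in $o(n)$ vertices, and $|V_Y\setminus V_X|=o(n)$. Typical rich vertices outside $V_Y$ have degree at most $\beta n+o(n)$, as desired.

By Claim~\ref{cl:distinct} and $|V_{X'}|\ge w_{i'}$, the set $V_{X'}$ now has size $\beta n+o(n)$ and degree sum at most $\beta^2n^2/2+o(n^2)$. The remaining rich vertices give the last term of $f$.
\end{proof}

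\begin{claim}\label{cl:f}
$f\le\sigma/4$, with equality only if $(\alpha,\beta,\sigma)$ is $(0,0,0)$, $(\frac12,0,\frac12)$ or $(\frac12,\frac12,1)$.
\end{claim}

\begin{proof}
We have
\[
f-\frac\sigma4=\frac{\alpha(2\alpha-1)}4+\frac{\beta(2\beta-1)}4+(\sigma-\alpha-\beta)\Bigl(\beta-\frac14\Bigr).
\]
If $\beta\le1/4$, all three terms are nonpositive, and they all vanish only for the first two triples.
If $\beta>1/4$, the expression increases strictly with $\sigma$. Its value at $\sigma=1$ is
\[
-\Bigl(\frac12-\alpha\Bigr)^2-\frac{(\alpha-\beta)^2}2-(\alpha-\beta)(1-2\alpha).
\]
This is nonpositive, and it is zero only if $\alpha=\beta=1/2$.
\end{proof}

For the poor components we need two classical bounds.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}; Kopylov~\cite{K}, see also~\cite{BGLS}]\label{thm:EG}
Let $k\ge4$ be even. A $P_{k+1}$-free graph on $s$ vertices has at most $(k-1)s/2$ edges. If it is connected and $s>k$, then it has at most
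\[
\max\left\{\binom{k-1}2+s-k+1,\ \binom{k/2+1}2+\Bigl(\frac k2-1\Bigr)\Bigl(s-\frac k2-1\Bigr)\right\}
\]
edges.
\end{theorem}

For a poor component $K$, put $s_K=|V_K|$. Let $G_K$ be obtained from $K$ by replacing each vertex by $\lfloor(1-\eta)m\rfloor$ independent vertices and each edge by a complete bipartite graph.
Then $G_K$ is $P_{k+1}$-free. Each vertex of $V_K$ has at most $2\eta n$ edges that are not edges of $G'[V_K]$, so
\begin{equation}\label{eq:poor}
\sum_{v\in V_K}d(v)\le2e(K)m^2+2\eta ns_K\le2e(G_K)+5\eta ns_K\le(k+5\eta n)s_K.
\end{equation}
Together with Claims~\ref{cl:sum} and~\ref{cl:f}, this gives
\begin{equation}\label{eq:total}
\limsup\frac{2e(G)}{n^2}\le f+\kappa(1-\sigma)\le\frac\sigma4+\kappa(1-\sigma)\le\max\Bigl\{\frac14,\kappa\Bigr\}.
\end{equation}

We can now prove Theorem~\ref{thm:asym}.
The lower bound comes from $H(n)$ and from $P_{k+1}$-free graphs. If $\kappa\le1/4$, the upper bound is \eqref{eq:total}.
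Let $\kappa>1/4$, and write $f=\alpha^2/2+(\sigma-\alpha)\beta-\beta^2/2$. We choose four disjoint cliques.
\begin{itemize}
\item If $\sigma-\alpha\le2\kappa$, take two cliques of order $\alpha n/2-o(n)$ and two of order $(\sigma-\alpha)n/2-o(n)$. Here $f\le\alpha^2/2+(\sigma-\alpha)^2/2$.
\item Otherwise, take four cliques of order $\sigma n/4-o(n)$. Here $\sigma-\alpha>\alpha\ge\beta$, so $f\le\alpha(\sigma-\alpha)\le\sigma^2/4$.
\end{itemize}
In both cases we may assume that the cliques have at most $k$ vertices each and fit on the rich vertices. Their degree sum is at least $(f-o(1))n^2$.
Together with the graphs $G_K$, they form a $P_{k+1}$-free graph with at most $n$ vertices and at least $e(G)-o(n^2)$ edges. This proves Theorem~\ref{thm:asym}.

\medskip
In the rest of the proof, $e(G)\ge h(n)$ and $e(G)>k(n-1)/2$.
Then equality holds throughout \eqref{eq:total}, so $(\alpha,\beta,\sigma)$ is one of the three triples in Claim~\ref{cl:f}.

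Call $Q\subseteq V(G)$ a \emph{base} if $|Q|=n/2+o(n)$, its vertices have degree at most $n/2+o(n)$, and any two of them are joined by paths of every even length from $2$ to $k$ avoiding any six prescribed other vertices.
The degrees in a base are distinct and positive.

\begin{claim}\label{cl:base}
If $\alpha=1/2$, then $V_X$ contains a base. If $\beta=1/2$, then so does $V_{X'}$.
\end{claim}

\begin{proof}
There are at least $mw_i=m(|V_X|-o(n))$ edges between $V_i$ and $V_X$. So all but $o(n)$ vertices of $V_X$ are typical and have at least $2m/3$ neighbors in $V_i$.
Any two such vertices have at least $m/3$ common neighbors, and Claim~\ref{cl:connect} supplies the longer paths. The same argument applies to $V_{X'}$.
\end{proof}

By stepping into a base from both ends of the required path, we obtain the following fact.
\begin{itemize}
\item[($*$)] Let every vertex of $T$ have at least ten neighbors in a base $Q$. If $k\ge8$, or if any two vertices of $T$ have at least five common neighbors, then $T$ is linked.
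\end{itemize}

\section{Proof of Theorem~\ref{thm:main} in the $\beta=1/2$ case}\label{sec:half}

By Claim~\ref{cl:base}, there are disjoint bases $Q_1$ and $Q_2$.
Each has between $0.499n$ and $0.501n$ vertices, and their degrees lie in $[1,0.501n]$.
At most $0.002n$ vertices lie outside $Q_1\cup Q_2$, and each $d(Q_l)$ omits at most $0.002n$ integers of $[1,0.501n]$.

\begin{claim}\label{cl:side}
No vertex has a neighbor in one base and more than $0.003n$ neighbors in the other.
\end{claim}

\begin{proof}
Suppose $z$ is adjacent to $x'\in Q_1$ and to more than $0.003n$ vertices of $Q_2$. At least $0.001n$ of the latter have their degree in $d(Q_1)$.
So there are $y\in N(z)\cap Q_2$ and $x\in Q_1\setminus\{x',z\}$ with $d(x)=d(y)$.
An $x$--$x'$ path of length $k-2$ avoiding $z,y$, followed by $x'zy$, gives a contradiction.
\end{proof}

Call a vertex \emph{heavy} if its degree is at least $0.26n$.
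By Claim~\ref{cl:side}, a heavy vertex has neighbors in exactly one base $Q_l$, and we call $l$ its \emph{type}. All but at most $0.002n$ of its neighbors lie in that base.

\begin{claim}\label{cl:type}
Heavy vertices with a common neighbor have the same type.
\end{claim}

\begin{proof}
Suppose that $t_1$ and $t_2$ have types $1$ and $2$ and a common neighbor $z$.
Each set $N(t_l)\cap Q_l$ has at least $0.258n$ distinct degrees in $[1,0.501n]$.
So there are $x_l\in(N(t_l)\cap Q_l)\setminus\{t_1,t_2,z\}$, for $l=1,2$, with $d(x_1)=d(x_2)$.
If $k=4$, the path $x_1t_1zt_2x_2$ gives a contradiction.
If $k\ge6$, choose another neighbor $x'$ of $t_1$ in $Q_1\setminus\{t_2,z\}$. Replace the edge $x_1t_1$ by an $x_1$--$x'$ path of length $k-4$ avoiding $t_1,z,t_2,x_2$, followed by $x't_1$.
\end{proof}

Let $\tau=\lceil0.3n\rceil$. Let $T$ be the set of vertices of degree at least $\tau$, and let $T_l$ consist of those of type $l$.
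Two vertices of $T_l$ have at least $0.09n$ common neighbors in $Q_l$, so $T_1$ and $T_2$ are linked by ($*$). Define
\[
A=N(T_1),\qquad B=N(T_2),\qquad a=|D(T_1)|,\qquad b=|D(T_2)|.
\]
By Claim~\ref{cl:type}, $A\cap B=\emptyset$.

\begin{claim}\label{cl:cross}
$A\cap T\subseteq T_2$, $B\cap T\subseteq T_1$, and $a,b\ge0.48n$.
\end{claim}

\begin{proof}
Any two vertices of $Q_1$ have a common neighbor, so all heavy vertices of $Q_1$ have the same type, say $l$.
Each $t\in T_1$ has at least $0.298n$ neighbors of distinct degrees in $Q_1$, and one of them is heavy. By Claim~\ref{cl:type}, all heavy neighbors of $t$ have type $l$. Thus $A\cap T\subseteq T_l$.

At least $0.008n$ vertices of $Q_1$ have degree at least $0.49n$, so $|D(T_l)|\ge0.48n$ by \eqref{eq:D}.
If $l=1$, this contradicts Claim~\ref{cl:pigeon} for $T_1$. Hence $l=2$, which gives $A\cap T\subseteq T_2$ and $b\ge0.48n$. The other two statements are symmetric.
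\end{proof}

The next claim is the main step. Counting distinct degrees on each side gives two opposite inequalities, so both are tight.

\begin{claim}\label{cl:rigid}
There is an integer $r$ with $r=|d(A)|=|d(B)|=a+|T_1^*|=b+|T_2^*|$. Moreover,
\[
d(A)=\{1,\dots,b\}\cup d(T_2^*),\qquad d(B)=\{1,\dots,a\}\cup d(T_1^*),
\]
both unions are disjoint, $T_2\subseteq A$, and $T_1\subseteq B$.
\end{claim}

\begin{proof}
By Claims~\ref{cl:linked} and~\ref{cl:cross}, two vertices of $A$ with equal degree lie outside $T$ and in the same set $\Pi_{T_1}(t)$. Hence $|d(A)|\ge a+|T_1^*|$.
A vertex of $A$ with degree greater than $b$ lies in $T_2$ and has a neighbor outside $D(T_2)$, so it lies in $T_2^*$. Hence $|d(A)|\le b+|T_2^*|$. By symmetry,
\[
a+|T_1^*|\le|d(A)|\le b+|T_2^*|\le|d(B)|\le a+|T_1^*|.
\]
So equality holds everywhere, which gives the stated forms of $d(A)$ and $d(B)$.
A vertex of $T_2\setminus T_2^*$ has degree at most $b$. Thus every $t\in T_2$ has the same degree as some vertex of $A\cap T\subseteq T_2$, and by Claim~\ref{cl:linked} that vertex is $t$.
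So $T_2\subseteq A$, and likewise $T_1\subseteq B$.
\end{proof}

\begin{claim}\label{cl:r}
$r=\lfloor n/2\rfloor$.
\end{claim}

\begin{proof}
Each $t\in T_2^*$ has degree at most $b+|\Pi_{T_2}(t)|$, and the sets $\Pi_{T_2}(t)$ partition $B\setminus D(T_2)$. Therefore
\[
\sum_{j\in d(A)}j\le\binom{b+1}2+(r-b)b+|B|-b\le\binom{r+1}2+|B|-r,
\]
and similarly with $A$ and $B$ exchanged.
Select one vertex of each degree in $A$ and one of each degree in $B$. All vertices of $T$ are selected, so the other $n-2r$ vertices have degree at most $\tau-1$. As $|A|+|B|\le n$, we get
\[
2e(G)\le r(r+1)+(n-2r)\tau.
\]
Put $\nu=\lfloor n/2\rfloor$ and $s=\nu-r\ge0$. If $s\ge1$, then $n-2r\le3s$ and
\[
\nu(\nu+1)-r(r+1)=s(\nu+r+1)\ge0.98ns>3s\tau.
\]
This gives $e(G)<\binom{\nu+1}2\le h(n)$, a contradiction.
\end{proof}

Now $|A|,|B|\ge r$ and $|A|+|B|\le2r+1$, so we may assume that $|B|=r$.
Vertices of $A\cap T$ have all their neighbors in $B$, so all degrees in $A$ are at most $r$. Hence $d(A)=\{1,\dots,r\}$, and some $u\in T_2$ has $N(u)=B$. We note the following.
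\begin{itemize}
\item[($**$)] Every $t\in T_1$ is joined to $u$ by a path of length $k-3$ avoiding any three prescribed vertices outside $T$.
\end{itemize}
For $k=4$, take the edge $tu$. For $k\ge6$, take a path of length $k-4$ from $t$ to another vertex $t'\in T_1$, avoiding $u$ and the three vertices, and add the edge $t'u$.

\begin{claim}\label{cl:NA}
$N(A)\subseteq B$.
\end{claim}

\begin{proof}
Suppose $x\notin B$ is adjacent to $y\in A$.
If $y\in T$, then $y\in T_2$ and so $x\in B$. If $x\in T$, then $x\in T_2$ and so $y\in B$. Both are impossible, so $x,y\notin T$.
Then $1\le d(x)<\tau\le a$, and some $x'\in B\setminus T$ has $d(x')=d(x)$.
Let $t\in T_1$ be a neighbor of $y$. By ($**$), there is a path $xyt\dots ux'$ of length $k$, a contradiction.
\end{proof}

A bipartite graph with classes of size $r$ and degrees $1,\dots,r$ in each class is isomorphic to $H_r$. To see this, delete the vertex of degree $r$ in one class and the leaf in the other, and use induction. We finish with two cases.

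\medskip
\textbf{Case 1:} $|A|=r$.
By symmetry, $N(B)\subseteq A$ and $d(B)=\{1,\dots,r\}$. So $G$ is $H_r$, together with an isolated vertex if $n$ is odd.
Since $e(G)\ge h(n)$, the order $n$ is even and $G\cong H(n)$.

\medskip
\textbf{Case 2:} $|A|=r+1$.
Then $V(G)=A\cup B$, and exactly one pair $x,y\in A$ has equal degree. Both vertices lie outside $T$ and in $\Pi_{T_1}(v)$ for some $v\in T_1$.
If $x$ had a neighbor $x'\ne v$, then $x'\in B\setminus T$, and ($**$) would give a path $xx'u\dots vy$ of length $k$.
So $x$ and $y$ are leaves, and the degree sum of $A$ is $\binom{r+1}2+1$.

Every vertex of $T_1\setminus\{v\}$ has all its neighbors in $A\setminus\{x,y\}$. So the vertices of $B\setminus\{v\}$ have distinct degrees at most $r-1$, while $d(v)\le r+1$.
The degree sum of $B$ is thus at most $\binom r2+r+1=\binom{r+1}2+1$. By Claim~\ref{cl:NA}, it is at least the degree sum of $A$.
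Hence $B$ is independent, $d(v)=r+1$, and the other degrees in $B$ are $1,\dots,r-1$.
It follows that $G-y\cong H_r$ and $G\cong H_r^+=H(n)$.

\section{Proof of Theorem~\ref{thm:main} in the $\beta=0$ case}\label{sec:zero}

We show that this case cannot occur. Here $\sigma\in\{0,1/2\}$. Equality in \eqref{eq:total} gives $\kappa\ge1/4$, and $\kappa=1/4$ if $\sigma=1/2$.

Call $C\subseteq V(G)$ a \emph{near-clique} if $|C|=k+o(n)$ and each vertex of $C$ has degree $k+o(n)$ and is adjacent to all but $o(n)$ vertices of $C$.
Only $o(n)$ degrees occur in $C$, so $C$ contains a pair of equal degree even after two of its vertices are excluded.
By a greedy choice, any two vertices of $C$ are joined inside $C$ by paths of every length from $2$ to $k/2$ avoiding any three other vertices.

\begin{claim}\label{cl:cliques}
There are disjoint near-cliques $C_1,\dots,C_q$ covering all but $o(n)$ poor vertices and consisting of poor vertices. Here $q=(1-\sigma)/\kappa\le4$.
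\end{claim}

\begin{proof}
For a poor component $K$, put $g_K=(k+5\eta n)s_K-\sum_{v\in V_K}d(v)$.
By \eqref{eq:poor}, $g_K\ge ks_K-2e(G_K)\ge0$, and equality in \eqref{eq:total} gives $\sum_Kg_K=o(n^2)$.
Since $g_K\ge s_K(k-s_K)$, the components with $s_K\le k/2$ cover $o(n)$ vertices in total. The others, at most eight in number, have $s_K\ge k-o(n)$.

Suppose one of them has $s_K\ge k+\delta n$ for a constant $\delta>0$. Then $G_K$ is connected and has more than $k$ vertices. Theorem~\ref{thm:EG} gives
\[
2e(G_K)\le\max\{k^2,\ ks_K-k^2/4\}+O(n),
\]
so $g_K=\Omega(n^2)$, a contradiction.
Thus each of these components has $s_K=k+o(n)$ and degree sum $k^2+o(n^2)$.
Every vertex of $V_K$ has $o(n)$ neighbors outside $V_K$, so $G[V_K]$ misses only $o(n^2)$ edges. Deleting $o(n)$ vertices from $V_K$ leaves a near-clique.
\end{proof}

\begin{claim}\label{cl:two}
No two of $C_1,\dots,C_q$ are joined by two vertex-disjoint paths of total length at most $k/4$.
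\end{claim}

\begin{proof}
Suppose $L_1,L_2$ are such paths between $C_1$ and $C_2$. We may assume that $L_l$ meets $C_1\cup C_2$ only in its ends $a_l\in C_1$ and $b_l\in C_2$.
Choose a pair $x,y\in C_1\setminus\{a_1,a_2\}$ of equal degree.
Go from $x$ to $a_1$ in two steps inside $C_1$, avoiding $a_2$ and $y$. Follow $L_1$, go from $b_1$ to $b_2$ in $k/2$ steps inside $C_2$, and return along $L_2$.
The number of steps still needed to reach length $k$ is between $k/4-2$ and $k/2$. So we can finish at $y$ inside $C_1$, a contradiction.
\end{proof}

\textbf{Case 1:} $\sigma=0$.
The near-cliques cover all but $o(n)$ vertices of $G$.
Let $J$ be a nonempty subgraph of $G$ with $e(J)>k(|V(J)|-1)/2$ and with as few vertices as possible. It exists because $G$ satisfies this inequality.
Then $|V(J)|\ge k+1$. By minimality, $J$ is $2$-connected and has minimum degree greater than $k/2$.
So each vertex of $J$ has at least $n/40$ neighbors in $V(J)\cap C_l$ for some $l$.

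Suppose $J$ has at least two vertices in each of two near-cliques. By Menger's theorem, these near-cliques are joined in $G$ by two disjoint paths. Choose such paths with minimum total length.
Each of them is induced, and so has $o(n)$ vertices in every near-clique. Their total length is therefore $o(n)$, contrary to Claim~\ref{cl:two}.

So we may assume that every vertex of $J$ has at least $n/40$ neighbors in $C_1$, and that $|V(J)\setminus C_1|=o(n)$.
Choose $U\subseteq C_1\cup V(J)$ of size $k+1$ containing an equal-degree pair $x,y\in C_1$. Then $U$ differs from $C_1$ in $o(n)$ vertices.
In $G[U]$, the vertices of $C_1$ have degree $k-o(n)$, and all other vertices have degree at least $n/50$.

By a theorem of Bondy and Chv\'atal~\cite{BC}, joining two vertices with degree sum at least $s+1$ in an $s$-vertex graph does not affect whether the graph is Hamilton-connected.
We may thus join each vertex of $C_1\cap U$ to all other vertices of $U$, and then join all remaining pairs.
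Hence $G[U]$ is Hamilton-connected, and $x,y$ are joined by a path of length $k$, a contradiction.

\medskip
\textbf{Case 2:} $\sigma=1/2$.
Now $\kappa=1/4$ and $q=2$. By Claim~\ref{cl:base}, there is a base $Q$ such that $Q,C_1,C_2$ are disjoint and cover all but $o(n)$ vertices.

Let $\tau=\lceil0.4n\rceil$. A vertex of degree at least $\tau$ with fewer than $0.1n$ neighbors in $Q$ lies outside $C_1\cup C_2$ and has at least $0.04n$ neighbors in each of $C_1$ and $C_2$.
By Claim~\ref{cl:two}, there is at most one such vertex $z$.
Let $T$ be the set of all other vertices of degree at least $\tau$. It is linked by ($*$).
At least $0.008n$ vertices of $Q$ have degree at least $0.49n$, so $|D(T)|\ge0.48n$ by \eqref{eq:D}.

By Claim~\ref{cl:pigeon}, the vertex $z$ exists and lies in $N(T)$.
Take two vertices of $C_1$ with the same degree $j$, and note that $1\le j<\tau$.
Claim~\ref{cl:pigeon} gives a vertex $x$ of degree $j$ and distinct $t,t'\in T$ with $xt,zt'\in E(G)$.
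Let $y\ne x$ be one of the two chosen vertices, and let $y'\in C_1\setminus\{x\}$ be a common neighbor of $y$ and $z$.
None of $x,z,y',y$ lies in $T$, so some $t$--$t'$ path of length $k-4$ avoids them.
Then $xt\dots t'zy'y$ is a path of length $k$ with $d(x)=d(y)$, a contradiction.

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

For large $n$ and even $k\ge4$, the graph $H(n)$ is the unique extremal graph when $n\ge4k-2$, and it is not extremal when $n\le4k-9$. For each large $k$, this leaves six values of $n$ undecided.

When $n<4k-2$, Theorem~\ref{thm:asym} determines $p_k(n)$ only asymptotically. The construction after Corollary~\ref{cor} suggests that the exact value depends on how cliques of different orders can be glued at cut vertices.
Finally, our constant $n_0$ comes from the regularity lemma, and it would be interesting to know whether it can be removed from Corollary~\ref{cor}.

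\end{document}
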